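# Local asymptotics of selection models under rare selection: sharp thresholds and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** García Rasines and Young showed that selection models built on independent and identically distributed observations are locally approximated by Gaussian selection models, provided the selection probability stays away from zero. They left open the case in which it vanishes. We treat this case for arbitrary selection rules. Write the selection probability as $e^{-L_n}$. If the score is $\alpha$-Hölder in the parameter, with an exponentially integrable envelope, the approximation holds whenever $L_n=o(n^\alpha)$, once the Gaussian selection function is multiplied by a saddlepoint factor that does not depend on the rule. We give finite-sample bounds for the selection probability, the log-likelihood and the Le Cam distance. The range of $L_n$ and the order of the log-likelihood bound are optimal. In smooth models the factor can be dropped if $L_n=o(n^{1/3})$, or if $L_n=o(n^{1/2})$ and the selection function is log-concave. Both thresholds are sharp. For bounded $L_n$, differentiability in quadratic mean alone suffices. As an application, we obtain a Bernstein–von Mises theorem under rare selection.

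## 1 Introduction

When the data determine which question is asked, valid inference can be recovered by conditioning on the outcome of the selection step (Fithian et al., 2014). The conditional distributions form a *selection model*. Exact methods for such models are mostly Gaussian, as in Lee et al. (2016), so it matters when a Gaussian selection model can stand in for a non-Gaussian one.

García Rasines and Young (2023), hereafter GY, gave a general answer by extending the Local Asymptotic Normality of Le Cam (1960) to selection models. Besides differentiability in quadratic mean, their Theorem 1 requires three things:

- the score has a moment generating function;
- either the score has an absolutely continuous component, or the induced selection functions are uniformly Lipschitz;
- the selection probability is bounded away from zero.

The last condition excludes, for instance, a null effect that survives a multiplicity correction over a growing number of candidates. GY single out its removal as an open problem.

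In this paper we determine how rare the selection may be. We prove a finite-sample approximation that is uniform over all selection rules. In smooth models it covers every selection probability of the form $e^{-o(n)}$ (Section 3.1). It uses the selection function of GY, multiplied by an explicit correction, and we find the exact ranges in which the correction can be omitted (Section 3.2). In the regime considered by GY, we remove their first two conditions and strengthen the conclusion to equivalence of experiments (Section 3.3). Section 3.4 shows that the ranges cannot be enlarged, and Section 4 treats posterior distributions.

Earlier work on rare selection concerns particular mechanisms. Tian and Taylor (2018) showed that a Gaussian pivot can fail after rare deterministic selection, and that heavy-tailed randomization repairs it. Panigrahi (2023) proved weak convergence of a pivot under Gaussian randomization and data carving, for a class of rare outcomes. Bakshi et al. (2026) obtained conditional validity for an exponential randomization scheme with no restriction on the selection probability. These results are nonparametric and are not contained in ours. They concern specific pivots, whereas we approximate the whole local experiment under any rule. Panigrahi et al. (2021) approximate probabilities of convex selection events on the logarithmic scale, while we control their relative error. Ermakov (2026) studies likelihood expansions in the moderate deviation zone without conditioning.

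Our tools are classical. The correction and the local limit argument come from exponential tilting (Cramér, 1938; Daniels, 1954; Richter, 1957). The treatment of singular components goes back to Prokhorov (1952). Smoothing a discrete statistic by noise is standard in the comparison of experiments (Carter, 2002). Tian and Taylor (2018) transferred estimates to the selective law through moments of its density, and we use a quantitative form of that idea.

## 2 Framework

### 2.1 Base model

Let $Y^n=(Y_1,\dots,Y_n)$ be an IID sample from $F_\vartheta$ on a standard Borel space, where $\vartheta$ ranges over an open set $\Theta\subseteq\mathbb R^p$. Write $f_\vartheta$ for the density and $l_\vartheta=\log f_\vartheta$.

Fix $\theta\in\Theta$. Throughout, the model is differentiable in quadratic mean (DQM) at $\theta$, with score $\xi$ and nonsingular information. After a linear change of parameter, we take the information to be the identity matrix $\mathbb I$. Put
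$$
\theta_h=\theta+\frac h{\sqrt n},\qquad P_h=F^n_{\theta_h},\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^n\xi(Y_i),\qquad X_n(h)=\sum_{i=1}^n\log\frac{f_{\theta_h}(Y_i)}{f_\theta(Y_i)} .
$$
By Theorem 7.2 of van der Vaart (1998), $E_\theta\xi=0$ and, whenever $h_n\to h$,
$$
X_n(h_n)=h^\top Z_n-\tfrac12|h|^2+o_{P_0}(1). \tag{1}
$$

Rare selection can exploit the remainder in (1), so some control of it is needed. We use the following condition, for $0<\alpha\le1$.

**(S$_\alpha$)** There are $\rho\in(0,1]$ and a function $m\geq 1$ with $E_\theta e^{\rho m(Y_1)}<\infty$ such that the densities $f_{\theta+t}$, $|t|\le\rho$, have a common support. On it, $t\mapsto l_{\theta+t}(y)$ is continuously differentiable, and
$$
|\nabla l_\theta(y)|\le m(y),\qquad |\nabla l_{\theta+t}(y)-\nabla l_\theta(y)|\le m(y)|t|^\alpha .
$$

In this case $\xi=\nabla l_\theta$. Condition (S$_1$) holds in regular exponential families, in their smooth curved subfamilies, and in the logistic and Student location-scale models.

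A second condition is never required, but it simplifies the approximating model.

**(AC)** For some $k\ge1$, the law of $\xi(Y_1)+\dots+\xi(Y_k)$ under $\theta$ has an absolutely continuous component.

**Example 2.1.** Let $Y_i$ be exponential with rate $\vartheta$, and take $\theta=1$. Then $\xi(y)=1-y$ and $Z_n=\sqrt n(1-\bar Y_n)$. Both (S$_1$) and (AC) hold.

### 2.2 Selection model

A *selection function* is a measurable map $p_n$ from samples to $[0,1]$. It gives the probability that the sample is retained. Any bounded selection function can be rescaled to this form without changing the model.

Let $\varphi_n(\vartheta)=E_\vartheta[p_n(Y^n)]$, assumed positive. The local selection model and its log-likelihood ratio are
$$
Q_h(\mathrm dy^n)=\frac{p_n(y^n)}{\varphi_n(\theta_h)}P_h(\mathrm dy^n),\qquad \Lambda_n(h)=X_n(h)+\log\frac{\varphi_n(\theta)}{\varphi_n(\theta_h)} .
$$
We call
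$$
L_n=\log\{1/\varphi_n(\theta)\}
$$
the *depth* of the selection. The setting of GY is $\sup_nL_n<\infty$.

Let $\phi$ be the $N(0,\mathbb I)$ density. The *Gaussian selection model* with bounded selection function $q\ge0$ has densities proportional to $q(z)\phi(z-h)$, for $h\in\mathbb R^p$.

## 3 Asymptotic expansion of the likelihood

### 3.1 Main result

We first construct the approximating model.

**Notation.** Let $W\sim N(0,\mathbb I)$ be independent of the data and of selection. Put
$$
T_n=Z_n+\epsilon_nW,\qquad \epsilon_n=\begin{cases}0&\text{if (AC) holds},\\ n^{-1/2}\log n&\text{otherwise.}\end{cases}
$$
Let $p_n^*(z)=E_\theta[p_n(Y^n)\mid T_n=z]$, in any Borel version with values in $[0,1]$. Under (AC) this is the selection function of GY. Otherwise it is a kernel-smoothed version of theirs.

Under (S$_\alpha$), define
$$
K_n(x)=\log E_\theta e^{x^\top\xi}+\tfrac12\epsilon_n^2|x|^2,\qquad J_n(v)=\sup_x\{x^\top v-K_n(x)\}.
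$$
For a small constant $r>0$, set
$$
w_n(z)=\exp\{\tfrac12|z|^2-nJ_n(z/\sqrt n)\}\,\mathbf 1(|z|\le r\sqrt n),\qquad p_n^\dagger=p_n^*\,w_n. \tag{2}
$$
The factor $w_n$ is the same for every selection rule.

Let $G_h^\dagger$ be the Gaussian selection model with selection function $p_n^\dagger$, and let $\varphi_n^\dagger(h)=\int p_n^\dagger(z)\phi(z-h)\,\mathrm dz$. Define the remainder $\mathcal R_n^\dagger$ by
$$
\Lambda_n(h)=h^\top Z_n-\tfrac12|h|^2+\log\frac{\varphi_n^\dagger(0)}{\varphi_n^\dagger(h)}+\mathcal R_n^\dagger(h). \tag{3}
$$
Define $G_h^*$, $\varphi_n^*$ and $\mathcal R_n^*$ in the same way from $p_n^*$.

The Le Cam distance between two families indexed by $|h|\le H$ is the infimum of those $\eta$ for which each family can be mapped by a Markov kernel to within $\eta$ of the other in total variation, uniformly in $h$.

**Theorem 1.** *Assume (S$_\alpha$). There are constants $r,c,C>0$, depending only on the base model and on $\theta$, with the following property. For any $n$, any selection function $p_n$ and any $H\ge1$, put*
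$$
D=L_n+H^2,\qquad \delta=H^{1+\alpha}\sqrt{D/n^\alpha}+H\epsilon_n .
$$
*If $\delta\le c$, then:*

*(i) $\displaystyle\sup_{|h|\le H}\big|\log\varphi_n(\theta_h)-\log\varphi_n^\dagger(h)\big|\le C\delta$.*

*(ii) $\displaystyle E_{Q_{h'}}\sup_{|h|\le H}|\mathcal R_n^\dagger(h)|\le C\delta$ for every $|h'|\le H$.*

*(iii) For every $|h|\le H$, the law of $T_n$ under $Q_h$ is within $C\delta$ of $G_h^\dagger$ in total variation. The Le Cam distance between $\{Q_h:|h|\le H\}$ and $\{G_h^\dagger:|h|\le H\}$ is at most $C\delta$.*

*In particular, for fixed $H$ all these errors tend to zero whenever $L_n=o(n^\alpha)$.*

No regularity is asked of $p_n$. It may depend on the whole sample, and the score may be discrete. Under (S$_1$) and (AC), the error for fixed $H$ is $O(\sqrt{(1+L_n)/n})$, which is $O(n^{-1/2})$ in the regime of GY. By (iii), the risk of any procedure with bounded loss in one model can be matched in the other up to $O(\delta)$.

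The case $h=0$ of (iii) needs no parametric assumption. Any nondegenerate distribution with a moment generating function near the origin belongs to the natural exponential family that it generates, and this family satisfies (S$_1$). The result therefore includes a selective central limit theorem in total variation for sample means.

All proofs are in the Appendix. The main observation is that $Q_h$ has a density with respect to $P_0$ whose $L^2$ norm is at most $e^{CD}$. As a result, selection can move a normalized sum by only $O(\sqrt D)$.

### 3.2 When the correction can be omitted

**Theorem 2.** *Assume (S$_\alpha$). After adjusting $c$ and $C$, the following hold.*

*(a) For every selection function, Theorem 1 remains true with $*$ in place of $\dagger$ and with $\delta+D^{3/2}/\sqrt n$ in place of $\delta$.*

*(b) If $p_n^*$ is log-concave, parts (ii) and (iii) remain true with $*$ in place of $\dagger$ and with $\delta+HD/\sqrt n$ in place of $\delta$.*

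Under (S$_1$), the uncorrected expansion is thus valid for $L_n=o(n^{1/3})$ in general, and for $L_n=o(n^{1/2})$ in the log-concave case. In the larger range, $\varphi_n^*$ may misstate the selection probability by an unbounded factor. Log-concavity makes that factor nearly constant in $h$, so it cancels from the likelihood.

### 3.3 Non-vanishing selection probabilities

When the depth is bounded, neither (S$_\alpha$) nor any exponential moment is needed. Let $\|\cdot\|_{\rm BL}$ denote the sum of the supremum norm and the Lipschitz constant.

**Theorem 3.** *Assume only DQM at $\theta$ with nonsingular information, and $\sup_nL_n<\infty$. For every fixed $H$, the errors in (i) and (iii) of Theorem 1, with $*$ in place of $\dagger$, tend to zero. Moreover, $\mathcal R_n^*(h_n)\to0$ in $Q_0$-probability for every bounded sequence $h_n$.*

*Suppose also that $\tilde p_n\geq0$ are versions of $E_\theta[p_n\mid Z_n=z]$ with $\sup_n\|\tilde p_n\|_{\rm BL}<\infty$. Then the expansion holds with $\tilde p_n$ in place of $p_n^*$. The bounded-Lipschitz distance between the law of $Z_n$ under $Q_0$ and the law proportional to $\tilde p_n\phi$ tends to zero.*

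This contains Theorem 1 of GY under either of their two regularity conditions. They evaluate the right side of the expansion at $h=\lim h_n$. That form is equivalent here, since $Z_n$ is tight and the functions $\log\varphi_n^*$ are equicontinuous on compact sets.

### 3.4 Sharpness

**Proposition 1.**

*(a) For each $\alpha\in(0,1]$ there is a model with $p=1$, satisfying (S$_\alpha$) and (AC), with the following property. For all $n$ and all $L\ge H^2\ge1$, some selection event of depth $L$ satisfies*
$$
Q_0\Big\{\max_{h=\pm H}|\Lambda_n(h)-hS+k(h)|\ge c_1H^{1+\alpha}\sqrt{L/n^\alpha}\Big\}\ge\tfrac12 \tag{4}
$$
*for every statistic $S$ and every non-random function $k$. Here $c_1>0$ is an absolute constant.*

*(b) For any positive sequence $\ell_n\to\infty$, there are a DQM model with a standard Gaussian score at $\theta$, and selection events of depth $\ell_n$, such that for every $S$ and $k$ the maximum in (4), with $H=1$, is at least $1$ with probability at least $1/2$.*

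*(c) Let $p=1$, assume (S$_1$) and (AC), and let $\kappa=E_\theta\xi^3\ne0$. For every $a>0$ there are selection functions with $L_n\le an^{1/3}$ eventually, for which $\mathcal R_n^*(1)$ converges in $Q_0$-probability to a nonzero constant. The same occurs for some log-concave $p_n^*$ with $L_n\le an^{1/2}$ eventually.*

Part (a) shows that the bound in Theorem 1(ii) has the right order. It also shows that at depth of order $n^\alpha$ no choice of Gaussian selection function can give the expansion in general. By part (b), the hypotheses of GY on the base model do not allow any prescribed rate of decay of the selection probability, however slow. Part (c) shows that both thresholds of Section 3.2 are exact in every smooth one-parameter model with (AC) and a skewed score.

### 3.5 Examples of selection mechanisms

**Example 3.1. Deterministic and randomized selection.** Suppose that (S$_1$) and (AC) hold and that $p_n=q_n(Z_n)$, so that we may take $p_n^*=q_n$. In an exponential family this covers every rule based on the sufficient statistic. The function $q_n$ is log-concave for a convex selection region. It remains so if log-concave noise is added before selection (Prékopa, 1973), or if we condition on the value of the noisy statistic. Theorem 2(b) then applies for $L_n=o(n^{1/2})$, and Theorem 1 applies for $L_n=o(n)$.

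**Example 3.2. Data carving.** Under (S$_1$) and (AC), split the sample into two parts with sizes of order $n$. Select when the normalized score of the first part lies in a convex set. The parts remain independent after selection, so Theorem 2(b) can be applied to each, with a constant selection function for the second. Under $Q_0$, the pair of scores is within $O\{(1+L_n)/\sqrt n\}$ of its Gaussian counterpart in total variation. Every exact pivot for the Gaussian carving model is therefore asymptotically valid when $L_n=o(n^{1/2})$.

**Example 3.3. Inference on winners.** Consider $N$ Gaussian populations with unknown means and variances. A population is analyzed if its $t$-test rejects at level $a/N$. Here (S$_1$) holds, and (AC) holds with $k=2$. For a null population, $L_n=\log(N/a)$. Bounded depth requires bounded $N$, whereas Theorem 1 allows $\log N=o(n)$.

**Example 2.1 (ctd.).** In the exponential model, $J_n(v)=-v-\log(1-v)$. Hence, for $|z|\le r\sqrt n$,
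$$
w_n(z)=e^{z^2/2+\sqrt nz}\,(1-z/\sqrt n)^n .
$$
Since $\kappa=-2$, Proposition 1(c) shows that this factor cannot be omitted in general from depth $n^{1/3}$ onwards.

## 4 Asymptotic posterior distributions

Let the prior on $\Theta$ have a density $\pi$ that is continuous and positive at $\theta$. The selection-adjusted posterior (Yekutieli, 2012) for $h$, denoted $\Pi_n$, has density proportional to $\pi(\theta_h)e^{\Lambda_n(h)}$. Let $\Pi_n^\dagger$ have density proportional to $\phi(Z_n-h)/\varphi_n^\dagger(h)$. This is the posterior in the Gaussian selection model under a uniform prior.

GY compare the two posteriors at bounded depth. At unbounded depth a further condition is needed, since selection can remove all the information in the sample. For example, take $Y_i\sim N(\vartheta,1)$ and $\theta=0$, and select when $|Z_n|\le1/n$. Then $L_n\sim\log n$ and $|\Lambda_n(h)|\le2|h|/n$. For a compactly supported prior, the posterior of $\vartheta$ converges to the prior.

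**Proposition 2.** *Assume (S$_\alpha$).*

*(a) Suppose that $H_n\ge1$ is such that $\delta\to0$ with $H=H_n$, and that $\Pi_n(|h|>H_n/4)\to0$ in $Q_0$-probability. Then $\Pi_n^\dagger$ is proper with probability tending to one, and $\|\Pi_n-\Pi_n^\dagger\|_{\rm TV}\to0$ in $Q_0$-probability.*

*(b) Suppose that $p_n$ depends only on the first $n_1$ observations, with $\limsup n_1/n<1$. Suppose also that, for each $\varepsilon>0$, the base model admits uniformly consistent tests of $\theta$ against $|\vartheta-\theta|\ge\varepsilon$. If $L_n(\log n)^{1+\alpha}=o(n^\alpha)$, then the hypotheses of (a) hold for some $H_n$.*

In smooth models with data carving, the Bernstein–von Mises approximation therefore holds for every first-stage rule of depth $o(n/\log^2n)$.

## 5 Discussion

For smooth models there are three critical depths. At $n^{1/3}$, the skewness of the score changes the relative weights of distant parts of the selection region. At $n^{1/2}$, it shifts the selective distribution within a single part. A correction that does not depend on the rule removes both effects. At depth $n$, selection can make the observed information random at first order, and the score then ceases to be asymptotically sufficient.

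Our constants are not explicit, and the dimension is fixed. As in GY, the approximating model depends on $\theta$. Outside data carving, posterior concentration is a hypothesis of Proposition 2 and must be checked separately. Regression models and models of growing dimension are natural next cases.

## A Appendix

We extend $P_h$ and $Q_h$ to carry the independent variable $W$. The symbol $E$ without a subscript means expectation under $P_0$. For a signed measure, $\|\cdot\|$ is the total mass of its variation. Constants depend only on the base model and $\theta$, and $C$ may change from line to line.

We fix $r$ first and then take $c$ small. Note that $\delta\le c$ implies
$$
n^{-1/2}\le H/\sqrt n\le\sqrt{D/n}\le\delta\le c .
$$
Write $a_h=\varphi_n(\theta_h)$, $e_h(z)=e^{h^\top z-|h|^2/2}$ and $B=\{z:|z|\le r\sqrt n\}$. Let $\mu_n$ be the law of $T_n$ under $P_0$.

We repeatedly use the following normalization fact. If two positive measures satisfy $\|\nu-\nu'\|\le\eta\|\nu\|$ with $\eta\le1/2$, then their log masses differ by at most $2\eta$, and so do their normalized versions in $\|\cdot\|$.

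### A.1 Two lemmas

**Lemma 1.** *Under DQM alone, $\|\mu_n-N(0,\mathbb I)\|\to0$.*

*Under (S$_\alpha$), there are $r_0,c_0>0$ and $C_0\ge1$ such that, for large $n$, $\mu_n=g_n\,\mathrm dz+\mu_n'$, where $g_n\geq0$, $\mu_n'\ge0$ and $\|\mu_n'\|\le C_0e^{-c_0n}$. Moreover, the function $\omega_n(z)=|z|^2/2-nJ_n(z/\sqrt n)$ satisfies $\omega_n(0)=0$ and, for $|z|\le r_0\sqrt n$,*
$$
\Big|\frac{g_n(z)}{\phi(z)e^{\omega_n(z)}}-1\Big|\le C_0\frac{1+|z|}{\sqrt n},\qquad |\nabla\omega_n(z)|\le C_0\frac{1+|z|^2}{\sqrt n}. \tag{A.1}
$$

*Proof.* Assume first (S$_\alpha$). Let $\mu$ be the law of $\xi$. A subscript $\tau$ denotes exponential tilting by $e^{\tau^\top x}$, normalized by the appropriate power of $Ee^{\tau^\top\xi}$. Let $\chi_\tau$ be the characteristic function of the centered version of $\mu_\tau$.

For small $\tau$, the covariance of $\mu_\tau$ is $\mathbb I+O(|\tau|)$ and its third moments are bounded. Hence there are $b,\tau_0>0$ such that, for $|u|\le b$ and $|\tau|\le\tau_0$,
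$$
|\chi_\tau(u)|\le e^{-|u|^2/4},\qquad |\chi_\tau(u)-e^{-|u|^2/2}|\le C(|\tau||u|^2+|u|^3).
$$
Telescoping the $n$th powers gives, for $|t|\le b\sqrt n$ and $n\ge2$,
$$
|\chi_\tau(t/\sqrt n)^n-e^{-|t|^2/2}|\le C\big(|\tau||t|^2+|t|^3/\sqrt n\big)e^{-|t|^2/8}. \tag{A.2}
$$

We now construct $g_n$ so that, uniformly in $z$ and $|\tau|\le\tau_0$,
$$
e^{\sqrt n\tau^\top z-nK_n(\tau)}g_n(z)=\frac1{(2\pi)^p}\int_{|t|\le b\sqrt n}e^{-\mathrm it^\top\{z-\sqrt n\nabla K_n(\tau)\}}\chi_\tau(t/\sqrt n)^n e^{-\epsilon_n^2|t|^2/2}\,\mathrm dt+O(n^{-1}). \tag{A.3}
$$

If $\epsilon_n>0$, let $g_n$ be the continuous density of $T_n$ and let $\mu_n'=0$. Then (A.3) is Fourier inversion for the tilted law of $T_n$. The omitted part of the integral is at most $C\epsilon_n^{-p}e^{-b^2(\log n)^2/4}=O(n^{-1})$.

Under (AC), write $\mu^{*k}=\sigma+\sigma'$, where $\sigma'\ge0$ and $\sigma\ne0$ has a bounded, compactly supported density. By the Riemann–Lebesgue lemma, $\sup_{|u|\ge b}|\hat\sigma(u)|<\|\sigma\|$. Tilting is continuous in total variation. After reducing $\tau_0$, there is therefore an $\eta<1$ with
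$$
|\hat\sigma_\tau(u)|+\|\sigma'_\tau\|\le\eta\qquad(|u|\ge b,\ |\tau|\le\tau_0).
$$
Write $n=kj+i$ with $0\le i<k$, so that
$$
\mu^{*n}=\mu^{*i}*\sum_{s=0}^j\binom js\sigma^{*s}*(\sigma')^{*(j-s)} .
$$
Let $\zeta'$ collect the terms with $s\le1$, and let $\zeta$ collect the rest. The measure $\zeta$ has a continuous density, because $\sigma*\sigma$ has a bounded continuous one. Using $\binom js\le j^2\binom{j-2}{s-2}$, we get
$$
\|\zeta'_\tau\|\le(j+1)\eta^{j-1},\qquad |\hat\zeta_\tau(u)|\le j^2\eta^{j-2}|\hat\sigma_\tau(u)|^2\quad(|u|\ge b).
$$
By Plancherel's theorem, $\int|\hat\sigma_\tau|^2\le C$. Define $g_n\,\mathrm dz$ and $\mu_n'$ by rescaling $\zeta$ and $\zeta'$ by $n^{-1/2}$. Fourier inversion of $\zeta_\tau$ gives (A.3) with an exponentially small error.

Next, reduce $\tau_0$ so that $\nabla^2K_n\succeq\mathbb I/2$ on $|x|\le\tau_0$. For $|v|\le r_0=\tau_0/5$, the concave function $x^\top v-K_n(x)$ vanishes at $0$ and is negative on $|x|=\tau_0$. Its maximizer $\tau(v)$ is thus interior, and
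$$
\nabla K_n\{\tau(v)\}=v,\qquad|\tau(v)|\le2|v|,\qquad\nabla J_n(v)=\tau(v).
$$
Take $\tau=\tau(z/\sqrt n)$ in (A.3). The left side is $e^{nJ_n(z/\sqrt n)}g_n(z)$. By (A.2), the right side is $(2\pi)^{-p/2}+O(|\tau|+n^{-1/2}+\epsilon_n^2)$. Since $\epsilon_n^2\le Cn^{-1/2}$, this proves the first bound in (A.1). The second follows from
$$
\nabla\omega_n(z)=z-\sqrt n\,\tau(z/\sqrt n),\qquad \tau(v)=v+O(|v|^2+\epsilon_n^2|v|).
$$

Under DQM alone, take $\tau=0$. The derivation of (A.3) then uses no exponential moment. Finite variance gives $|\chi_0(u)|\le e^{-|u|^2/4}$ near $0$, and $\chi_0(t/\sqrt n)^n\to e^{-|t|^2/2}$. By dominated convergence, $g_n\to\phi$ pointwise, and Scheffé's lemma finishes the proof. ∎

From now on, $r=\min\{r_0,1/(128C_0)\}$. For large $n$, the first bound in (A.1) is then at most $1/2$ on $B$. For $y,z\in B$ and $v=|z-y|\le2r\sqrt n$, the second bound gives
$$
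|\omega_n(z)-\omega_n(y)|\le\frac{2C_0}{\sqrt n}\{(1+|y|^2)v+v^3\}\le\frac{2C_0}{\sqrt n}(1+|y|^2)v+\frac{v^2}{32}. \tag{A.4}
$$
In particular, $|\omega_n(z)|\le1+|z|^2/32$ on $B$.

**Lemma 2.** *Assume (S$_\alpha$) and $\delta\le c$. Put $R(h)=X_n(h)-h^\top Z_n+|h|^2/2$. For $|h|,|h'|\le H$,*
$$
a_h\ge e^{-CD},\qquad E_{Q_{h'}}e^{|R(h)|/\delta}\le C,\qquad E_{Q_{h'}}\sup_{|h|\le H}|R(h)|\le C\delta,
$$
$$
E_{Q_h}|T_n|\le C\sqrt D,\qquad Q_h(T_n\notin B)\le Cn^{-1/2}.
$$

*Proof.* Write $d_t=l_{\theta+t}-l_\theta=t^\top\xi+b_t$. By (S$_\alpha$),
$$
|b_t|\le m|t|^{1+\alpha},\qquad|\nabla b_t|\le m|t|^\alpha,\qquad|d_t|\le2m|t|.
$$
Expanding the identity $Ee^{d_t}=1$ to second order gives
$$
Eb_t=-|t|^2/2+O(|t|^{2+\alpha}). \tag{A.5}
$$
The inequality $e^x\le1+x+x^2e^{|x|}$ now gives $Ee^{sd_t}\le1+C|t|^2$ for $s\in\{-1,2\}$ and small $t$. Thus $Ee^{sX_n(h)}\le e^{CH^2}$ for these $s$.

By Cauchy–Schwarz, $a_0^2\le a_h\,Ee^{-X_n(h)}$, so $a_h\ge e^{-CD}$. It follows that $E(\mathrm dQ_h/\mathrm dP_0)^2\le a_h^{-2}Ee^{2X_n(h)}\le e^{CD}$. For every random variable $A\ge0$, therefore,
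$$
E_{Q_h}A\le e^{CD}(EA^2)^{1/2}. \tag{A.6}
$$

Let $V$ be any real function with $EV=0$ and $|V|\le m+Em$. Then $Ee^{sV}\le e^{Cs^2}$ for $|s|\le s_0$, with constants independent of $V$. Put $S(V)=(nD)^{-1/2}\sum_iV(Y_i)$. Since $2\sqrt{D/n}\le s_0$, we have $Ee^{2D|S(V)|}\le2e^{CD}$. As $D\ge1$, Jensen's inequality and (A.6) give
$$
E_{Q_{h'}}e^{|S(V)|}\le\big(E_{Q_{h'}}e^{D|S(V)|}\big)^{1/D}\le C. \tag{A.7}
$$

With $t=h/\sqrt n$, let $U(h)=\sum_i\{b_t(Y_i)-Eb_t\}$. By (A.5) and $H\le\sqrt D$,
$$
|R(h)-U(h)|\le CH^{2+\alpha}n^{-\alpha/2}\le C\delta .
$$
The bounds on $b_t$ and $\nabla b_t$ show that
$$
|U(h)|\le\delta|S(V_h)|,\qquad|\partial_jU(h)|\le(\delta/H)|S(V_{h,j})|,
$$
for functions $V_h$ and $V_{h,j}$ of the type just considered. The exponential bound on $R(h)$ follows from (A.7).

Since $U(0)=0$, Morrey's inequality on a ball gives
$$
\sup_{|h|\le H}|U(h)|\le CH\Big(H^{-p}\int_{|h|\le H}|\nabla U(h)|^{p+1}\,\mathrm dh\Big)^{1/(p+1)} .
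$$
By Jensen's inequality, Fubini's theorem and (A.7), the $Q_{h'}$-expectation of the right side is at most $C\delta$.

Finally, the coordinates of $Z_n$ are $\sqrt D\,S(\xi_j)$, which gives the bound on $E_{Q_h}|T_n|$. Chernoff's inequality gives $P_0(T_n\notin B)\le Ce^{-c'n}$ for some $c'>0$. The last claim follows from (A.6) and $D\le c^2n$. ∎

### A.2 Proof of Theorem 1

Fix $|h|\le H$. Define the unnormalized measures
$$
\nu_h=p_nP_h=e^{X_n(h)}\nu_0,\qquad \bar\nu_h=e_h(T_n)\mathbf 1_B(T_n)\,\nu_0 .
$$
The first has mass $a_h$. The image of the second under $T_n$ is $\lambda_h=e_h\mathbf 1_Bp_n^*\mu_n$, by the definition of $p_n^*$. Let $\lambda_h^\dagger=e_hp_n^*w_n\phi\,\mathrm dz$. This measure has mass $\varphi_n^\dagger(h)$ and normalizes to $G_h^\dagger$.

**Step 1: comparison of $\nu_h$ and $\bar\nu_h$.** Put $\Delta=X_n(h)-\log e_h(T_n)$, so that $|\Delta|\le|R(h)|+\delta|W|$. Since $\delta\le1$, convexity gives $|e^{-\Delta}-1|\le\delta e^{|\Delta|/\delta}$. Under $Q_h$, the variable $W$ is independent of the sample. Lemma 2 therefore yields
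$$
\|\nu_h-\bar\nu_h\|\le a_h\big\{Q_h(T_n\notin B)+E_{Q_h}|e^{-\Delta}-1|\big\}\le C\delta a_h. \tag{A.8}
$$

**Step 2: comparison of $\lambda_h$ and $\lambda_h^\dagger$.** Let $u(z)=\mathbf 1_B(z)(1+|z|)/\sqrt n$, which is bounded by a constant. Lemma 1 gives $|g_n-\phi w_n|\le2C_0ug_n$ on $B$. Hence
$$
\|\lambda_h-\lambda_h^\dagger\|\le\int_Be_h\,\mathrm d\mu_n'+2C_0\int u(T_n)\,\mathrm d\bar\nu_h .
$$
The first term is at most $C_0e^{rH\sqrt n-c_0n}$. Since $H\le c\sqrt n$ and $a_h\ge e^{-Cc^2n}$, it is at most $Ce^{-c_0n/2}a_h$ when $c$ is small.

By (A.8) and Lemma 2, the second term is at most $Ca_h\{E_{Q_h}u(T_n)+\delta\}\le C\delta a_h$. Thus
$$
\|\lambda_h-\lambda_h^\dagger\|\le C\delta a_h. \tag{A.9}
$$

**Step 3: conclusion.** By (A.8) and (A.9), the image of $\nu_h$ under $T_n$ is within $C\delta a_h$ of $\lambda_h^\dagger$. The normalization fact gives (i) and the first claim of (iii). Part (ii) follows from (i), Lemma 2 and the identity
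$$
\mathcal R_n^\dagger(h)=R(h)+\log\frac{a_0}{\varphi_n^\dagger(0)}-\log\frac{a_h}{\varphi_n^\dagger(h)} .
$$

For the Le Cam distance, the map from $Y^n$ to $T_n$ is the kernel in one direction. In the other, let $\mathcal K$ be a regular conditional distribution of $Y^n$ given $T_n$ under $Q_0$. It does not depend on $h$.

The density of $\bar\nu_h$ with respect to $\nu_0$ is a function of $T_n$. Therefore $\mathcal K$ maps $\lambda_h$ to the $Y^n$-marginal of $\bar\nu_h$. Kernels contract $\|\cdot\|$, so $\mathcal K\lambda_h^\dagger$ is within $C\delta a_h$ of the $Y^n$-marginal of $\nu_h$. Normalizing completes the proof. ∎

### A.3 Proof of Theorem 2

Let $E_h^*$ denote expectation for $Z\sim G_h^*$. Then
$$
\frac{\varphi_n^\dagger(h)}{\varphi_n^*(h)}=E_h^*w_n(Z),\qquad\frac{\mathrm dG_h^\dagger}{\mathrm dG_h^*}=\frac{w_n}{E_h^*w_n}. \tag{A.10}
$$

We first derive bounds that need only $\delta\le c$. By Cauchy–Schwarz and (A.4),
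$$
\varphi_n^\dagger(h)^2\le\varphi_n^*(h)\int w_n(z)^2\phi(z-h)\,\mathrm dz\le\varphi_n^*(h)\,e^{CH^2}.
$$
Theorem 1(i) and Lemma 2 then give $\varphi_n^*(h)\ge e^{-CD}$. Thus $G_h^*\le e^{CD}N(h,\mathbb I)$, and so $E_h^*e^{|Z|^2/8}\le e^{CD}$. The inequalities of Jensen and Markov give
$$
E_h^*e^{|Z|^2/(8D)}\le C,\qquad G_h^*(B^c)\le e^{CD-r^2n/8}\le Cn^{-1/2}. \tag{A.11}
$$

Now split $B$ at $|z|=A\sqrt D$, where $A$ is a large constant. On the inner part, $|\omega_n|\le CD^{3/2}/\sqrt n$. On the outer part, $e^{2|\omega_n(z)|}\le e^{2-A^2D/16}e^{|z|^2/8}$. Hence
$$
E_h^*\big[e^{2|\omega_n|}\mathbf 1_B\big]\le\exp(CD^{3/2}/\sqrt n)+e^2. \tag{A.12}
$$

**(a)** By (A.4) and (A.11), $E_h^*[\omega_n^2\mathbf 1_B]\le CD^3/n$. On $B$ we have $|w_n-1|\le|\omega_n|e^{|\omega_n|}$. Cauchy–Schwarz, (A.11) and (A.12) therefore give
$$
E_h^*|w_n-1|\le CD^{3/2}/\sqrt n .
$$
By (A.10), this bounds both $|\log\varphi_n^\dagger(h)-\log\varphi_n^*(h)|$ and $\|G_h^\dagger-G_h^*\|$, up to a constant. The claim follows from Theorem 1.

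**(b)** We use Theorem 1.1 of Hargé (2004). It states that if $Z$ has density proportional to a log-concave function times $\phi(z-h)$, then $Eu(Z-EZ)\le Eu(W)$ for convex $u$. With $\bar z_h=E_h^*Z$, it gives
$$
\operatorname{Cov}_h^*(Z)\preceq\mathbb I,\qquad E_h^*e^{|Z-\bar z_h|^2/4}\le2^{p/2}.
$$
By (A.11), $|\bar z_h|\le C\sqrt D$, so $\bar z_h\in B$.

Put $v=|Z-\bar z_h|$. Since $D/\sqrt n$ is small, (A.4) shows that on $B$ the quantity $|\omega_n(Z)-\omega_n(\bar z_h)|$ is at most both $CD(v+v^3)/\sqrt n$ and $v+v^2/32$. Therefore
$$
E_h^*\Big|\frac{w_n(Z)}{w_n(\bar z_h)}-1\Big|\le G_h^*(B^c)+\frac{CD}{\sqrt n}E_h^*\big[(v+v^3)e^{v+v^2/32}\big]\le\frac{CD}{\sqrt n}.
$$
By (A.10), $\|G_h^\dagger-G_h^*\|\le CD/\sqrt n$ and
$$
\log\{\varphi_n^\dagger(h)/\varphi_n^*(h)\}=\omega_n(\bar z_h)+O(D/\sqrt n).
$$
The derivative of $\bar z_h$ in $h$ is $\operatorname{Cov}_h^*(Z)$, so $|\bar z_h-\bar z_0|\le H$. By (A.1), $|\omega_n(\bar z_h)-\omega_n(\bar z_0)|\le CHD/\sqrt n$. Hence $\sup_{|h|\le H}|\mathcal R_n^*(h)-\mathcal R_n^\dagger(h)|\le CHD/\sqrt n$, and Theorem 1 gives the result. ∎

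### A.4 Proof of Theorem 3

By passing to subsequences, it suffices to consider $h_n\to h$. Fix $b>0$ and put
$$
\bar P=e_{h_n}(T_n)\mathbf 1(|T_n|\le b)P_0,\qquad\eta_b=\Pr(|h+W|>b).
$$
The positive part of $\bar P-P_{h_n}$ has mass
$$
E\big\{e_{h_n}(T_n)\mathbf 1(|T_n|\le b)-e^{X_n(h_n)}\big\}^+ .
$$
This tends to zero by (1) and bounded convergence. The mass of $\bar P$ tends to $1-\eta_b$. Consequently,
$$
\|p_n\bar P-p_nP_{h_n}\|\le\eta_b+o(1).
$$
The image of $p_n\bar P$ under $T_n$ is $e_{h_n}\mathbf 1(|z|\le b)p_n^*\mu_n$. By Lemma 1, it is within $\eta_b+o(1)$ of $e_{h_n}p_n^*\phi\,\mathrm dz$.

These two bounds replace (A.8) and (A.9). Apply Step 3 of Section A.2 to the unnormalized measures, and let $n\to\infty$ and then $b\to\infty$. The errors in both directions tend to zero, and so does $a_{h_n}-\varphi_n^*(h_n)$.

In particular, $\varphi_n^*(0)$ is eventually bounded away from zero. Cauchy–Schwarz gives $\varphi_n^*(h)\ge\varphi_n^*(0)^2e^{-|h|^2}$, so we may normalize. This proves the claims about (i) and (iii). The expansion follows from (1), because $Q_0\le e^{L_n}P_0$.

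For the last assertion, recall that the bounded-Lipschitz distance metrizes weak convergence. Uniformly over $\|u\|_{\rm BL}\le1$,
$$
\int u\tilde p_n\phi=E[u(Z_n)p_n]+o(1)=E[u(T_n)p_n]+o(1)=\int up_n^*\phi+o(1).
$$
The first equality gives the claim about the law of $Z_n$. Now take $u$ proportional to $\min(e_h,b)$, and let $b\to\infty$. This shows that $\int e_h\tilde p_n\phi-\varphi_n^*(h)\to0$ uniformly on compact sets, which gives the expansion. ∎

### A.5 Proof of Proposition 1

For (a) and (b) we use a variant of the curved Gaussian model of Efron (1975). Let $Y_i\sim N_2\{(\vartheta,\gamma(\vartheta)),\mathbb I\}$, where $\gamma$ is even and continuously differentiable, with $\gamma(0)=\gamma'(0)=0$. This model is DQM. At $\theta=0$ its score is $Y_{i1}\sim N(0,1)$.

Put $V_n=n^{-1/2}\sum_iY_{i2}$ and $s=\sqrt n\,\gamma(H/\sqrt n)$. Then
$$
X_n(\pm H)=\pm HZ_n-H^2/2+sV_n-s^2/2 .
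$$
Select when $|V_n|>x$. For any $S$ and $k$, the two remainders in (4) add up to $2sV_n$ plus a constant. Under $Q_0$, the events $\{V_n>x\}$ and $\{V_n<-x\}$ each have probability $1/2$. On at least one of them, that sum has absolute value at least $2sx$. The maximum in (4) is therefore at least $sx$ with probability at least $1/2$.

**(a)** Take $\gamma(\vartheta)=|\vartheta|^{1+\alpha}$. Condition (S$_\alpha$) holds with $m=3+|y_1|+2|y_2|$, and $s=H^{1+\alpha}n^{-\alpha/2}$. Choose $x$ so that $P_0(|V_n|>x)=e^{-L}$. Then $x\ge c_1\sqrt L$ for all $L\ge1$.

**(b)** Choose $x_n$ to give depth $\ell_n$, so that $x_n\to\infty$. Let $\gamma'$ be continuous and nondecreasing on $[0,\infty)$, with $\gamma'(0)=0$ and
$$
\gamma'\{1/(2\sqrt n)\}=\sup_{j\ge n}2/x_j .
$$
For $H=1$ we then have $s\ge1/x_n$.

**(c)** Here $\epsilon_n=0$ and $\tau(v)=v-\kappa v^2/2+O(|v|^3)$. Thus, on $B$,
$$
\omega_n'(z)=\frac{\kappa z^2}{2\sqrt n}+O\Big(\frac{|z|^3}n\Big),\qquad\omega_n(z)=\frac{\kappa z^3}{6\sqrt n}+O\Big(\frac{z^4}n\Big).
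$$
In both constructions below, Lemma 1 gives $a_0\ge\frac12\int_{x_n}^{x_n+1}p_n^*w_n\phi$, and hence $L_n\le2x_n^2$ for large $n$. Fix $s>0$ with $2s^2\le a$. Theorem 1 with $H=1$, together with (A.10), gives
$$
\mathcal R_n^*(1)=\log E_0^*w_n-\log E_1^*w_n+o_{Q_0}(1).
$$

First take $p_n=\mathbf 1(|Z_n|>x_n)$, with $x_n=sn^{1/6}$. Under $G_0^*$ and $G_1^*$, $|Z|-x_n\to0$ in probability. The probability that $Z>0$ is $1/2$ under the first law and tends to $1$ under the second. By (A.12), $w_n(Z)$ is uniformly integrable. With $y=\kappa s^3/6$, it follows that
$$
\mathcal R_n^*(1)\to\log\cosh y-y\ne0 .
$$

Next take the log-concave function $p_n=\exp\{-(Z_n-2x_n)^2/2\}$, with $x_n=sn^{1/4}$. This corresponds to conditioning on a Gaussian randomization of $Z_n$. Here $G_h^*=N(x_n+h/2,\,1/2)$. For fixed $v$,
$$
w_n(x_n+v)/w_n(x_n)\to e^{\kappa s^2v/2},
$$
and by (A.4) this ratio is at most $e^{C|v|+v^2/32}$. Dominated convergence gives
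$$
E_h^*w_n/w_n(x_n)\to\exp(\kappa s^2h/4+\kappa^2s^4/16).
$$
Hence $\mathcal R_n^*(1)\to-\kappa s^2/4\ne0$. ∎

### A.6 Proof of Proposition 2

**(a)** Put $R=H_n/4$, and let $B_s=\{|h|\le s\}$. Let $\lambda$ be the measure with density $\phi(Z_n-h)/\varphi_n^\dagger(h)$. This density is proportional to
$$
e^{h^\top Z_n}\Big/\int e^{h^\top z}p_n^\dagger(z)\phi(z)\,\mathrm dz,
$$
so it is log-concave in $h$.

By Theorem 1(ii) and the continuity of $\pi$, the normalized restrictions of $\Pi_n$ and $\lambda$ to $B_{4R}$ have a density ratio that tends to one uniformly, in probability. The concentration hypothesis then gives
$$
\eta=\lambda(B_{4R}\setminus B_R)/\lambda(B_R)\to0
$$
in probability.

To control the tail of $\lambda$ we follow an argument of Borell (1974). For $j\ge4$, let $A_j=B_{(j+1)R}\setminus B_{jR}$ and $s=3/j$. Then $(1-s)B_R+sA_j\subseteq B_{4R}\setminus B_R$. A measure with a log-concave density satisfies
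$$
\lambda\{(1-s)A+sA'\}\ge\lambda(A)^{1-s}\lambda(A')^s
$$
(Prékopa, 1973). Hence $\lambda(A_j)\le\eta^{j/3}\lambda(B_R)$. Summing over $j$ shows that $\lambda$ is finite when $\eta<1$, and that $\Pi_n^\dagger(B_{4R}^c)\to0$. Both posteriors concentrate on $B_{4R}$, where they agree asymptotically.

**(b)** The condition on $L_n$ allows us to choose $H_n$ with $H_n^2/\log n\to\infty$ and $\delta\to0$. Again let $R=H_n/4$.

We use Lemma 10.3 of van der Vaart (1998). Under DQM and the testing condition, it gives, for any $M_j\to\infty$, tests based on $j$ observations whose size tends to zero. For large $j$, their type II error is at most $\exp\{-c'j(|\vartheta-\theta|^2\wedge1)\}$ whenever $|\vartheta-\theta|\ge M_j/\sqrt j$.

Apply this with $M_j=\sqrt{\log j}$ to the last $n-n_1$ observations. These are IID from $F_{\theta_h}$ under every $Q_h$. We obtain tests $\psi_n$ with $E_{Q_0}\psi_n\to0$ and $E_{Q_h}(1-\psi_n)\le e^{-c''R^2}$ for $|h|>R$. Writing $\Pi$ for the prior law of $h$, Fubini's theorem gives
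$$
E_{Q_0}\Big[(1-\psi_n)\int_{|h|>R}e^{\Lambda_n(h)}\,\Pi(\mathrm dh)\Big]\le e^{-c''R^2}.
$$

Since $G_0^\dagger$ is supported on $B$, equation (3) shows that, for $|h|\le n^{-1/2}$,
$$
\Lambda_n(h)\ge-|Z_n|/\sqrt n-r-|\mathcal R_n^\dagger(h)| .
$$
By Lemma 2 and Theorem 1, the right side is at least $-r-1$, uniformly in such $h$, with probability tending to one. The ball $|h|\le n^{-1/2}$ has prior mass at least a constant multiple of $n^{-p}$. Therefore
$$
\Pi_n(|h|>R)\le\psi_n+O_{Q_0}(n^pe^{-c''R^2})=o_{Q_0}(1). \qquad ∎
$$
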